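\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\reg}{\Sigma^{**}}
\newcommand{\str}{\mathbf}
\newcommand{\demph}{\textbf}
\newcommand{\sdzero}{\textup{\texttt{0}}}
\newcommand{\sdone}{\textup{\texttt{1}}}
\newcommand{\PO}{\mathrm{P}^{?}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\PQ}{\mathrm{PQ}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\diff}{\operatorname{diff}}

\title{Polynomial continuity is polynomial time\\for operators in analysis}
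\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A real function on the unit interval is polynomial-time computable relative to some oracle exactly if it has a polynomial modulus of continuity.
  This paper proves the second-order counterpart for all total operators on $C([0,1]^d)$ in the framework of Kawamura and Cook.
  Such an operator is polynomial-time computable relative to an oracle if and only if each approximate output value is determined by polynomially many approximate input values.
  Equivalently, it has a polynomial modulus of continuity and only polynomially many disjointly supported perturbations of an input can each change an output value noticeably.
  It follows that randomized and quantum algorithms need superpolynomially many queries for such an operator whenever deterministic ones do.
  If the operator is easy on sparse piecewise linear inputs, an $\NP$ oracle suffices.
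  The equivalence fails without totality, and its analogue fails without length-monotonicity.
  Finally, the Tietze extension theorem is proven to fail in polynomial time: there is a polynomial-time functional on a closed subset of $C([0,1])$ that has no total polynomial-time extension relative to any oracle.
\end{abstract}

\tableofcontents

\section{Introduction}

The central notion of computable analysis can be recognized without looking at machines:
A function between the usual spaces of analysis is computable relative to some oracle if and only if it is continuous \cite{KW85}.
For real functions this survives the passage to polynomial time.
A function on $[0,1]$ is polynomial-time computable if and only if it has a polynomial modulus of continuity and can be approximated in polynomial time at dyadic points \cite{Ko91}.
An oracle can take care of the second condition, so the first one is the whole analytic content of polynomial time.

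For operators, the accepted notion of polynomial time is that of Kawamura and Cook \cite{KC12}, which rests on the oracle machines of Kapron and Cook \cite{KC96}.
Kawamura and Steinberg proved that in this framework ordinary polynomials and a bounded number of length revisions can replace second-order polynomials, and that partial realizers have total extensions \cite{KS17}.
Kapron and Steinberg generated all of second-order polynomial time from machines of this kind \cite{KS18}.
These results describe fast programs.
They do not say which operators, as objects of analysis, have one.
Indeed, Steinberg points out that a complexity-theoretic substitute for the link between continuity and computability is missing \cite{Ste17}.

A modulus of continuity alone cannot be the answer: Integration is Lipschitz continuous and still needs exponentially many queries.
The search for the right analytic property was started by F\'er\'ee, Gomaa and Hoyrup \cite{FGH14}.
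They treat norms on $C([0,1])$, by means of the points a norm depends on, and functionals that are computed with a single query.
F\'er\'ee and Ziegler study positive linear functionals \cite{FZ15}.
For general functionals there is a discouraging precedent.
Buss and Kapron proved that on Baire space a resource-bounded form of continuity does not imply the existence of an efficient query strategy, although it does for some restricted classes of functionals \cite{BK02}.

\subsection*{The content of this paper}

The first part of the paper settles the question for all total operators from $C([0,1]^d)$ to $\RR$ or to $C([0,1]^e)$.
It introduces two conditions that do not mention machines.
An operator is \lq polynomially continuous\rq\ if every approximate output value is pinned down by polynomially many approximate input values.
It has \lq polynomial sensitivity\rq\ if it has a polynomial modulus and withstands the standard adversary argument, which perturbs the input on disjoint sets.
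Theorem~\ref{main} states that each condition is equivalent to polynomial-time computability relative to an oracle, and also to the existence of a quantum algorithm with polynomially many queries.
No linearity, convexity or smoothness is assumed.

The second part constructs the algorithm.
Its combinatorial core adapts two arguments from the theory of Boolean decision trees to real values: Nisan's construction of certificates from block sensitivity \cite{Nis91}, and the intersection argument for certificates of Blum and Impagliazzo \cite{BI87}.
The Boolean counterpart of the statement about quantum algorithms is due to Beals et al.\ \cite{BBCMW01}.
As in \cite{BI87}, the oracle can be kept weak.
If $\mathrm P=\NP$, the result is an unrelativized characterization of the same shape as the one for real functions.
Conversely, that characterization implies $\mathrm P=\UP$.

The last part shows that the assumptions are needed.
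It then returns to the question from \cite{KS17} of whether partial polynomial-time computations extend to total ones.
For realizers on length-monotone names they do.
For the operators themselves they do not, and the obstruction is topological (Theorem~\ref{tietze}).

\subsection*{Conventions}

Let $\Sigma:=\{\sdzero,\sdone\}$ and let $\B$ be the set of functions $\varphi\colon\Sigma^*\to\Sigma^*$.
The size of $\varphi$ is the function $|\varphi|(n):=\max\{|\varphi(\str a)| : |\str a|\le n\}$.
The set $\reg$ consists of the length-monotone functions, for which $|\str a|\le|\str b|$ implies $|\varphi(\str a)|\le|\varphi(\str b)|$.
For these $|\varphi|(n)=|\varphi(\sdzero^n)|$, so a machine can read off the size of its oracle.

The letter $l$ always stands for a non-decreasing function $\NN\to\NN$.
Second-order polynomials $P(l,n)$ are built from $n$ and natural constants by addition, multiplication and application of $l$.
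They are closed under substitution in both arguments \cite[Section~2]{KS17}.
If $l(j)=j+r$, then $P(l,n)$ is an ordinary polynomial in $r$ and $n$.
A function between represented spaces is polynomial-time computable if an oracle machine translates each name $\varphi$ of an argument into a name of the value, using at most $P(|\varphi|,|\str a|)$ steps on input $\str a$.
It is polynomial-time computable relative to $O\subseteq\Sigma^*$ if the machine may also query the fixed set $O$.

Write $I:=[0,1]$ and fix $d\ge1$ and $e\ge0$.
Cubes carry the maximum metric and function spaces the supremum norm $\|\cdot\|$.
The case $e=0$ gives $C(I^e)=\RR$.
Dyadic numbers are written in binary, and their codes can be padded to any greater length.
The query $\langle r,\sdone^j\rangle$ for a dyadic point $r$ has length at least $j$.

\section{Polynomial continuity}

\subsection{Sizes and names}

\begin{definition}
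  Let $K_l$ be the set of continuous functions $f$ on the cube under consideration such that $\|f\|\le2^{l(0)}$ and, for all points $p,q$ and all $n\in\NN$,
  \[ |p-q|\le 2^{-l(n)}\quad\Rightarrow\quad|f(p)-f(q)|\le2^{-n}. \]
  A function $\varphi\in\reg$ is a \demph{name} of $f$ if $f\in K_{|\varphi|}$ and each $\varphi(\langle r,\sdone^j\rangle)$ encodes a dyadic number within $2^{-j}$ of $f(r)$.
\end{definition}

Up to polynomial-time equivalence this is the standard representation from \cite{KC12}, in the form used in \cite{Ste17}.
Including the norm bound is harmless, as such a bound can be computed from one value and the modulus.

Fix an integer $c\geq1$ such that every multiple of $2^{-j-1}$ of absolute value at most $2^i$ has a code of length $c(i+j+1)$, and set $\hat l(n):=c(l(n)+n+1)$.
For $f\in K_l$ define the \demph{rounded name} $\varphi_f$ of size $\hat l$ as follows.
It answers $\langle r,\sdone^j\rangle$ with $f(r)$ rounded to the nearest multiple of $2^{-j-1}$, with ties broken downwards.
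It answers all other strings with zeros.
Thus $\varphi_f$ and $\varphi_g$ differ only on queries for points where $f$ and $g$ differ.

\begin{lemma}\label{names}
  Let $f,g\in K_l$, $T\in\NN$ and $Z\subseteq I^d$ be such that $|f-g|\le2^{-T-1}$ on $Z$.
  Then $g$ has a name of size $\hat l$ that agrees with $\varphi_f$ on all strings of length at most $T$, except possibly on queries for points outside of $Z$.
\end{lemma}
\begin{proof}
  In $\varphi_g$, overwrite the answers to the queries $\langle r,\sdone^j\rangle$ of length at most $T$ with $r\in Z$ by those of $\varphi_f$.
  Since $j\le T$, each new answer is within $2^{-j-2}+2^{-T-1}\le2^{-j}$ of $g(r)$.
\end{proof}

\subsection{Conditions that do not mention machines}

From now on an \demph{operator} is a total function $F\colon C(I^d)\to C(I^e)$, unless stated otherwise.
For $u\in I^e$ write $F_u(f):=F(f)(u)$.
Call $F$ \demph{polynomially bounded} if $F(K_l)\subseteq K_{P(l,\cdot)}$ for some second-order polynomial $P$ and all $l$.
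Let $\PO$ be the class of operators that are polynomial-time computable relative to some oracle.

The first condition asks for a modulus of continuity with respect to the topology of pointwise convergence on $K_l$.

\begin{definition}\label{def:pc}
  A polynomially bounded operator $F$ is \demph{polynomially continuous} if there is a second-order polynomial $P$ with the following property.
  For all $l$, $n$, $u$ and $f\in K_l$ there is a set $Z\subseteq I^d$ of at most $P(l,n)$ points such that for all $g\in K_l$
  \[ |g-f|\le2^{-P(l,n)}\text{ on }Z\quad\Rightarrow\quad|F_u(g)-F_u(f)|\le2^{-n}. \]
  Such a set $Z$ is called a \demph{certificate} for $f$.
  The class of these operators is denoted by $\PC$.
\end{definition}

The certificate may depend on all of $f$, and nothing is said about how to find it.
The second condition looks weaker still.

\begin{definition}\label{def:ps}
  A polynomially bounded operator $F$ has \demph{polynomial sensitivity} if there is a second-order polynomial $P$ such that for all $l$, $n$, $u$ and $f\in K_l$:
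  \begin{itemize}
    \item[(S1)] If $g\in K_l$ and $\|g-f\|\le2^{-P(l,n)}$, then $|F_u(g)-F_u(f)|\le2^{-n}$.
    \item[(S2)] If $g_1,\dots,g_k\in K_l$ are such that the sets $\{g_i\ne f\}$ are pairwise disjoint and $|F_u(g_i)-F_u(f)|>2^{-n}$ for all $i$, then $k\le P(l,n)$.
  \end{itemize}
  The class of these operators is denoted by $\PS$.
\end{definition}

\begin{example}
  The interval $I$ has room for $2^{k-1}$ disjoint tents of height one and slope $2^k$.
  They belong to $K_l$ for $l(j)=j+k$, and adding any of them to the zero function changes the integral by $2^{-k}$.
  Thus integration fulfills (S1) but not (S2).
  The functional $f\mapsto f(\min\{|f(0)|,1\})$ is polynomially continuous, with a certificate of two points that depends on $f$.
\end{example}

The last class is defined by algorithms, but in a very generous model.

\begin{definition}
  Let $\PQ$ be the class of polynomially bounded operators $F$ for which there is a second-order polynomial $P$ with the following property.
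  For all $l$, $n$ and $u$ there is a quantum algorithm that makes at most $P(l,n)$ queries, on strings of length at most $P(l,n)$.
  Given any name of size $l$ of a function $f$, it returns a number within $2^{-n}$ of $F_u(f)$ with probability at least $2/3$.
\end{definition}

The algorithm may depend arbitrarily on $l$, $n$ and $u$, and only its queries are counted.
Randomized algorithms are a special case.

\begin{theorem}[$\PO=\PC=\PS=\PQ$]\label{main}
  For an operator $F\colon C(I^d)\to C(I^e)$ the following are equivalent:
  \begin{enumerate}
    \item $F$ is polynomial-time computable relative to some oracle.
    \item $F$ is polynomially continuous.
    \item $F$ has polynomial sensitivity.
    \item $F$ belongs to $\PQ$.
  \end{enumerate}
\end{theorem}

The next subsection proves that every condition on this list implies the third, and that the first implies all others.
Section~\ref{sec:algorithm} closes the cycle.

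\subsection{From algorithms to sensitivity}

\begin{lemma}[$\PO\subseteq\PC\cap\PQ$]\label{easy1}
  An operator that is polynomial-time computable relative to an oracle is polynomially continuous and belongs to $\PQ$.
\end{lemma}
\begin{proof}
  Let a machine compute $F$ in time $P$ and let $f\in K_l$.
  On $\varphi_f$ the machine produces a name of $F(f)$ of size at most $P(\hat l,\cdot)$.
  Hence $F$ is polynomially bounded.

  Given $u$ and $n$, choose a dyadic point $u'$ with $|u-u'|\le2^{-P(\hat l,n+2)}$ whose code has length $O(P(\hat l,n+2)+1)$.
  Run the machine on input $\langle u',\sdone^{n+2}\rangle$.
  On any name of size $\hat l$ of any $g\in K_l$ the result is within $2^{-n-1}$ of $F_u(g)$.
  The run takes at most $T$ steps, where $T$ is a second-order polynomial in $l$ and $n$.
  Let $Z$ be the set of points queried in the run on $\varphi_f$.
  If $g\in K_l$ and $|g-f|\le2^{-T-1}$ on $Z$, then by Lemma~\ref{names} the function $g$ has a name that leads to the same run.
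  So $|F_u(g)-F_u(f)|\le2^{-n}$, and $F\in\PC$.

  With $l$ in place of $\hat l$, the same run is a deterministic algorithm for all names of size $l$.
  Thus $F\in\PQ$.
\end{proof}

\begin{lemma}[$\PC\cup\PQ\subseteq\PS$]\label{easy2}
  Every operator from $\PC$ or $\PQ$ has polynomial sensitivity.
\end{lemma}
\begin{proof}
  For $F\in\PC$ condition (S1) is immediate.
  Condition (S2) holds because each of the disjoint sets $\{g_i\neq f\}$ meets the certificate for $f$.

  Let $F\in\PQ$ and $f\in K_l$.
  Take the algorithm for $\hat l$, $n+2$ and $u$, and let $T$ bound the number and length of its queries.
  Consider the event that the result is within $2^{-n-2}$ of $F_u(f)$.
  It has probability at least $2/3$ on $\varphi_f$.
  It has probability at most $1/3$ on every name of size $\hat l$ of a function $g\in K_l$ with $|F_u(g)-F_u(f)|>2^{-n}$.
  By Lemma~\ref{names} with $Z=I^d$, such a $g$ has distance more than $2^{-T-1}$ from $f$.
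  This is (S1).

  For (S2) use the hybrid argument of \cite{BBBV97}.
  The names $\varphi_{g_i}$ differ from $\varphi_f$ on pairwise disjoint sets $W_i$ of strings.
  Let $q_{t,i}$ be the squared amplitude on $W_i$ of the $t$-th query in the run on $\varphi_f$.
  Then $\sum_{t,i}q_{t,i}\le T$, so some $i$ fulfills $\sum_tq_{t,i}\le T/k$.
  Exchanging the oracle in one query after the other shows that the final states for $\varphi_f$ and $\varphi_{g_i}$ have distance at most $2\sum_t\sqrt{q_{t,i}}\le2T/\sqrt k$.
  This distance bounds the difference of the two probabilities.
  Hence $k\le36T^2$.
\end{proof}

\section{From sensitivity to polynomial time}\label{sec:algorithm}

Before giving the algorithm, let us see why the Boolean theory does not apply directly.
That theory needs a total function on a product set, and it fails badly for promise problems.
Here two promises are present.
The values of a function from $K_l$ constrain each other, so $K_l$ is not a product.
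Moreover, $F_u(f)$ can only be approximated, and comparing it to a threshold up to a tolerance is a promise problem again.

The first difficulty is removed by leaving $K_l$.
The samples of $f$ on a grid form a point of a box, and interpolation maps the entire box into a larger set $K_{l'}$.
The second is removed by never using a threshold.
This multiplies all errors by the number $N$ of grid points, which is exponential.
However, precision is counted in bits, and the loss is only $\log N$ bits.

\subsection{Real-valued functions on a product}

Let $V$ be a set of $N\geq1$ \demph{nodes} with a reflexive and symmetric adjacency relation, such that each node is adjacent to at most $\Delta$ nodes.
Two sets of nodes are \demph{apart} if no node of one is adjacent to a node of the other.
Let $\Gamma$ be a finite set of real numbers that contains $0$.
For $x,y\in\Gamma^V$ let $\diff(x,y)$ be the set of nodes at which $x$ and $y$ differ.

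\begin{definition}
  A function $G\colon\Gamma^V\to\RR$ is \demph{$(\delta,b)$-stable} if $k\le b$ whenever the sets $\diff(x,y_1),\dots,\diff(x,y_k)$ are pairwise apart and $|G(y_i)-G(x)|>\delta$ for all $i$.
\end{definition}

For the rest of this subsection fix a $(\delta,b)$-stable function $G$ and set
\[ s:=\Delta b\quad\text{and}\quad\eta:=(N+1)\delta. \]
Call a node \demph{sensitive} at $z$ if changing only this entry of $z$ can move $G$ by more than $\delta$.
Any $\Delta b+1$ nodes contain $b+1$ pairwise non-adjacent ones.
Hence at most $s$ nodes are sensitive at any point.

\begin{lemma}\label{sparse}
  For all $x,y\in\Gamma^V$ there is a point $z$ with
  \[ \diff(x,z)\subseteq\diff(x,y),\quad\#\diff(x,z)\le s\quad\text{and}\quad|G(z)-G(y)|\le N\delta. \]
\end{lemma}
\begin{proof}
  Start with $z:=y$.
  As long as there is a node $v\in\diff(x,z)$ such that resetting $z_v$ to $x_v$ moves $G$ by at most $\delta$, reset it.
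  This happens at most $N$ times.
  In the end every node of $\diff(x,z)$ is sensitive at $z$.
\end{proof}

For a point $x$ choose a maximal family $y_1,\dots,y_k$ such that $|G(y_i)-G(x)|>\delta$ and the sets $\diff(x,y_i)$ are pairwise apart and have at most $s$ elements each.
Stability gives $k\le b$.
Let $Z(x)$ be the set of nodes adjacent to a node of some $\diff(x,y_i)$.
It has at most $\Delta sb=s^2$ elements.

\begin{lemma}\label{certificate}
  If $y$ agrees with $x$ on $Z(x)$, then $|G(y)-G(x)|\le\eta$.
\end{lemma}
\begin{proof}
  Take $z$ from Lemma~\ref{sparse}.
  The set $\diff(x,z)$ has at most $s$ elements and avoids $Z(x)$, so it is apart from every $\diff(x,y_i)$.
  By maximality $|G(z)-G(x)|\le\delta$.
\end{proof}

The following procedure approximates $G(x)$ for an unknown point $x$.
Start with $Q_0:=\emptyset$.
For $i=0,\dots,s^2$, where the entries of $x$ on $Q_i$ are known:
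\begin{enumerate}
  \item Among the points that agree with $x$ on $Q_i$ and have at most $s$ non-zero entries outside of $Q_i$, choose a point $y^i$ that maximizes $G$.
  \item Set $Q_{i+1}:=Q_i\cup Z(y^i)$ and, if $i<s^2$, query $x$ on $Z(y^i)$.
\end{enumerate}
Finally, return $\min_iG(y^i)$.

\begin{proposition}\label{procedure}
  The procedure queries at most $s^4$ entries of $x$, and its result is within $2\eta$ of $G(x)$.
  It only uses values of $G$ at points with at most $s^4+2s$ non-zero entries.
\end{proposition}
\begin{proof}
  The two counts follow from $\#Z(y^i)\le s^2$ and the construction of $Z(y^i)$.

  Let $x^i$ agree with $x$ on $Q_i$ and vanish elsewhere.
  Lemma~\ref{sparse}, applied to $x^i$ and $x$, gives a point that competes in the first step and has value at least $G(x)-N\delta$.
  So $G(y^i)\ge G(x)-\eta$ for all $i$.

  Suppose that $G(y^i)>G(x)+2\eta$.
  Then $x$ and $y^i$ differ at some node $v\in Z(x)\cap Z(y^i)$.
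  Otherwise one point would agree both with $x$ on $Z(x)$ and with $y^i$ on $Z(y^i)$, and Lemma~\ref{certificate} would give $|G(y^i)-G(x)|\le2\eta$.
  As $x$ and $y^i$ agree on $Q_i$, the node $v$ belongs to $Q_{i+1}\setminus Q_i$.
  Since $Z(x)$ has at most $s^2$ elements, this cannot happen in all $s^2+1$ rounds.
  Hence $\min_iG(y^i)\le G(x)+2\eta$.
\end{proof}

\subsection{Polygons}

Let $V_k$ be the grid of mesh $2^{-k}$ in $I^d$.
It has $N=(2^k+1)^d\le2^{d(k+1)}$ nodes.
Call two nodes adjacent if their distance is at most $2^{-k}$, so that $\Delta=3^d$.
The \demph{tents}
\[ \psi_v(p):=\prod_{i=1}^d\max\{0,1-2^k|p_i-v_i|\}\qquad(v\in V_k) \]
form a partition of unity.
For non-adjacent nodes $v$ and $w$ the sets $\{\psi_v>0\}$ and $\{\psi_w>0\}$ are disjoint.
The \demph{polygon} of $x\in\RR^{V_k}$ is the function $f_x:=\sum_vx_v\psi_v$.
If all $|x_v|\le2^\rho$, then $\|f_x\|\le2^\rho$, and $f_x$ has Lipschitz constant $d\,2^{\rho+k+1}\le2^{\rho+k+d}$.
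Therefore
\begin{equation}\tag{box}\label{box}
  f_x\in K_{l'}\quad\text{for}\quad l'(j):=j+\rho+k+d.
\end{equation}

This bound cannot be used to choose the mesh by (S1), since it grows with $k$.
For polygons that sample a function from $K_l$ there is a bound that does not.

\begin{lemma}\label{sampling}
  Let $f\in K_l$, $m\in\NN$ and $k:=l(m+1)$.
  Suppose that $|x_v-f(v)|\le2^{-m-1}$ for all $v\in V_k$.
  Then $\|f_x-f\|\le2^{-m}$, and both $f$ and $f_x$ belong to $K_{l^*}$, where
  \[ l^*(j):=j+l(j+2)+l(0)+d+1. \]
\end{lemma}
\begin{proof}
  If $\psi_v(p)>0$, then $|p-v|\le2^{-k}$ and thus $|x_v-f(p)|\le2^{-m}$.
  This proves the first claim.
  Since $l^*\ge l$, we have $f\in K_{l^*}$.
  With $\rho:=l(0)+1$ all $|x_v|\le2^\rho$, which gives the norm bound for $f_x$.

  Let $|p-q|\le2^{-l^*(j)}$.
  If $j+2\le m$, then
  \[ |f_x(p)-f_x(q)|\le|f(p)-f(q)|+2\cdot2^{-m}\le3\cdot2^{-j-2}. \]
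  Otherwise $k\le l(j+2)$, so $l^*(j)\ge j+\rho+k+d$ and \eqref{box} applies.
\end{proof}

\begin{definition}
  The \demph{sparse evaluation problem} of an operator $F$ is the following discrete problem.
  The input consists of $k$ and $t$ in unary, a dyadic point $u\in I^e$, and the list of non-zero entries of a dyadic vector $x\in\RR^{V_k}$.
  The output is a dyadic number within $2^{-t}$ of $F_u(f_x)$.
\end{definition}

This problem takes the place that evaluation at dyadic points has for real functions.

\subsection{The algorithm}

\begin{theorem}\label{effective}
  Let $F$ have polynomial sensitivity, and let its sparse evaluation problem be solvable in polynomial time relative to $O$.
  Then $F$ is polynomial-time computable relative to a language from $\NP^O$.
\end{theorem}
\begin{proof}
  Let $P$ witness both Definition~\ref{def:ps} and polynomial boundedness.
  The machine is given a name $\varphi$ of $f$ and an input $\langle u,\sdone^n\rangle$.
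  Set $l:=|\varphi|$, and with $l^*$ from Lemma~\ref{sampling} and $l'$ from \eqref{box} define
  \begin{align*}
    m&:=P(l^*,n+1),& k&:=l(m+1),& \rho&:=l(0)+1,\\
    t&:=n+d(k+1)+5,& b&:=P(l',t).
  \end{align*}
  All of these are second-order polynomials in $l$ and $n$.
  Since $\varphi$ is length-monotone, the machine can compute them in unary.

  Let $\Gamma$ be the set of multiples of $2^{-m-1}$ in $[-2^\rho,2^\rho]$.
  For $v\in V_k$ let $x_v\in\Gamma$ be the number $\varphi(\langle v,\sdone^{m+2}\rangle)$ rounded to the nearest multiple of $2^{-m-1}$.
  Each entry of $x$ is available at the cost of one query, and $|x_v-f(v)|\le2^{-m-1}$.
  Lemma~\ref{sampling} and (S1) for $K_{l^*}$ give
  \begin{equation}\label{first}
    |F_u(f)-F_u(f_x)|\le2^{-n-1}.
  \end{equation}

  Define $G\colon\Gamma^{V_k}\to\RR$ by $G(y):=F_u(f_y)$.
  By \eqref{box} all polygons $f_y$ belong to $K_{l'}$.
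  If the sets $\diff(y,y_i)$ are pairwise apart, then the sets $\{f_{y_i}\ne f_y\}$ are pairwise disjoint.
  Thus (S2) for $K_{l'}$ implies that $G$ is $(2^{-t},b)$-stable.

  Let $\tilde G(y)$ be the answer of a fixed algorithm for sparse evaluation on $k$, $t$, $u$ and the sorted list of non-zero entries of $y$.
  This defines $\tilde G$ on all of $\Gamma^{V_k}$, and $|\tilde G-G|\le2^{-t}$.
  So $\tilde G$ is $(3\cdot2^{-t},b)$-stable.
  Apply the procedure of Proposition~\ref{procedure} to $\tilde G$ and $x$.
  It makes at most $81^db^4$ queries.
  Its result differs from $G(x)=F_u(f_x)$ by at most
  \[ 6(N+1)2^{-t}+2^{-t}\le13N2^{-t}\le2^{-n-1}. \]
  By \eqref{first} the result is within $2^{-n}$ of $F_u(f)$.

  It remains to carry out the choices the procedure makes.
  It only evaluates $\tilde G$ on lists whose length is polynomial in $m$, $k$, $\rho$ and $b$.
  On these, $\tilde G$ is polynomial-time computable relative to $O$.
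  The maximum in the first step is found by binary search, and a maximizer by prefix search, using a complete language for $\NP^O$.
  The family that defines $Z(y^i)$ is built greedily by at most $b+1$ further prefix searches.
  So the running time is bounded by a second-order polynomial $R$, and we may assume $R\ge P$.

  Finally, pad the output on each input $\str a$ to length $R(l,|\str a|)$, and return zeros on inputs that are not queries.
  The resulting string function is length-monotone.
  Since $F(f)\in K_{P(l,\cdot)}\subseteq K_{R(l,\cdot)}$, it is a name of $F(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  By Lemmas~\ref{easy1} and \ref{easy2} only $\PS\subseteq\PO$ is left.
  Let $F\in\PS$.
  For each instance of sparse evaluation round $F_u(f_x)$ to a nearest multiple of $2^{-t}$.
  By \eqref{box} and polynomial boundedness this number has a code whose length is polynomial in that of the instance.
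  Let $O$ store these codes bit by bit, and apply Theorem~\ref{effective}.
\end{proof}

\subsection{The strength of the oracle}

Theorem~\ref{effective} splits the complexity of an operator into an analytic and a discrete part.
Suppose that sparse evaluation is easy for $F$.
Then either $F$ fails to have polynomial sensitivity, and not even quantum algorithms with arbitrary advice are efficient, or $F$ is polynomial-time computable with an oracle for satisfiability.
In the second case a proof that $F$ is not polynomial-time computable would separate $\mathrm P$ from $\NP$.

\begin{corollary}\label{pnp}
  Assume $\mathrm P=\NP$.
  Then an operator is polynomial-time computable if and only if it has polynomial sensitivity and its sparse evaluation problem is solvable in polynomial time.
\end{corollary}
\begin{proof}
  One direction is Theorem~\ref{effective} with $O=\emptyset$.
  For the other, use Theorem~\ref{main} and note that the rounded name of $f_x$, for $l'$ from \eqref{box}, can be evaluated in polynomial time from the list of entries of $x$.
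\end{proof}

By \cite{KS17}, \lq polynomial-time\rq\ can be replaced by \lq strongly polynomial-time\rq\ for the operator in this corollary.

Some hypothesis from discrete complexity theory is unavoidable.
To see this, and for later use, let $J_{\str a}$ be the interval of length $2^{-2|\str a|-1}$ whose left endpoint has the binary expansion $0.\sdzero^{|\str a|}\sdone\str a$.
These intervals have disjoint interiors.
Let $p_{\str a}$ be the midpoint of $J_{\str a}$, and let $\tau_{\str a}$ be the tent of height one over $J_{\str a}$.
Its slope is $4^{|\str a|+1}$.

\begin{example}[the equivalence in Corollary~\ref{pnp} implies $\mathrm P=\UP$]
  Let $L\in\UP$, so that each $\str a\in L$ has a unique witness $w(\str a)$ of polynomial length $q(|\str a|)$.
  For a string $w$ let $[\alpha,\beta]$ be the dyadic interval of length $2^{-|w|}$ with $\alpha=0.w$, and set $c_w(f):=f(\frac{\alpha+\beta}2)-\frac{f(\alpha)+f(\beta)}2$.
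  Consider
  \[ F(f):=\sum_{\str a\in L}c_{w(\str a)}(f)\,4^{-|\str a|-1}\tau_{\str a}. \]
  The function $F(f)$ has norm and Lipschitz constant at most $2\|f\|$.
  Each $F_u$ is a linear combination of at most three values of $f$ with coefficients of absolute value at most $1/4$.
  Hence $F\in\PC=\PS$.

  Sparse evaluation is easy.
  The point $u$ determines the relevant string $\str a$, and $c_w(f_x)$ vanishes unless a breakpoint of $f_x$ lies in the interior of the interval of $w$.
  This leaves polynomially many candidates for the witness, and each of them can be checked.

  Now let $g$ be the zigzag function with $c_w(g)=1$ for all $w$ of length $q(|\str a|)$ that vanishes at the endpoints of their intervals.
  It has a name that can be evaluated in polynomial time from $\str a$.
  The value $F(g)(p_{\str a})$ is $4^{-|\str a|-1}$ if $\str a\in L$ and zero otherwise.
  So if $F$ is polynomial-time computable, then $L\in\mathrm P$.
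\end{example}

\subsection{Convex and monotone operators}

For norms, positive linear functionals and many other operators, condition (S2) can be tested one tent at a time.

\begin{proposition}\label{tents}
  Let $F$ be polynomially bounded and let each $F_u$ be convex or order-preserving.
  Suppose that (S1) holds, and that (S2) holds whenever all $g_i-f$ are multiples of tents from one grid.
  Then $F\in\PO$.
\end{proposition}
\begin{proof}
  The proof of Theorem~\ref{effective} uses (S2) only to find a polynomial bound $b$ for which $G$ is $(2^{-t},b)$-stable.
  Keep its notation, and set $t':=t+d(k+1)$ and $\delta:=2^{-t'}$, so that $N\delta\le2^{-t}$.
  Regard $G$ as a function on the real cube $[-3N2^\rho,3N2^\rho]^{V_k}$.
  By \eqref{box} its polygons belong to $K_{l''}$ for $l'':=l'+d(k+1)+2$.
  By assumption at most $s:=3^dP(l'',t')$ nodes are sensitive at any point of the cube.
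  It suffices to find for each $z\in\Gamma^{V_k}$ a set $Z$ of at most $2s$ nodes such that $|G(y)-G(z)|\le N\delta$ for all $y\in\Gamma^{V_k}$ that agree with $z$ on $Z$.
  Then $b:=2s$ works.

  Let $F_u$ be order-preserving.
  Raise entries of $z$ to $2^\rho$ one at a time, as long as one can be raised while moving $G$ by at most $\delta$.
  The at most $s$ entries that remain below $2^\rho$ are unchanged.
  Any $y$ that agrees with $z$ on these lies below the final point, so $G(y)\le G(z)+N\delta$.
  Lowering entries gives at most $s$ further nodes that guarantee the lower bound.

  Let $F_u$ be convex and let $Z$ be the set of nodes sensitive at $z$.
  If $y$ agrees with $z$ on $Z$, then $y$ is the average over $v$ of the $N$ points obtained from $z$ by adding $N(y_v-z_v)$ to the entry at $v$.
  Hence $G(y)\le G(z)+\delta$.
  In the same way $G(2z-y)\le G(z)+\delta$, and so $G(y)\ge2G(z)-G(2z-y)\ge G(z)-\delta$.
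\end{proof}

\section{Arbitrary names and partial operators}

\subsection{The assumptions are needed}

The algorithm reads the size of its oracle before it does anything else.
There are good reasons to allow names that are not length-monotone \cite{BS17}, but for those the analogue of Theorem~\ref{main} fails.
For certificates this phenomenon is due to Buss and Kapron \cite{BK02}.
The following example shows that randomness helps as well.

\begin{example}[randomness helps on $\B$]
  For $\varphi\in\B$ and $|\str a|=n$ let $F(\varphi)(\str a)$ be $\sdone$ if at least half of the strings $\str b$ of length $n$ fulfill $|\varphi(\str b)|\ge2^n$, and $\sdzero$ otherwise.
  A randomized machine queries two random strings of length $n$.
  If both answers are shorter than $2^n$, it returns $\sdzero$.
  Otherwise $|\varphi|(n)\ge2^n$, and it has the time to count.
  This machine runs in second-order polynomial time and errs with probability at most $1/4$.

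  Among the functions of size at most $l$ there also are small certificates: the empty set if $l(n)<2^n$, and all $2^n\le l(n)$ strings of length $n$ otherwise.
  However, a deterministic polynomial-time machine that only receives empty answers leaves more than half of these strings unqueried for large $n$.
  So it errs on some $\varphi$, whatever additional oracle it has.
\end{example}

Totality is needed too, even for closed domains.

\begin{example}[certificates do not suffice for partial operators]
  Let $A$ be the closed set of all $\tau_{\str a}$ with $\str a$ non-empty, and let $F(\tau_{\str a})$ be the last bit of $\str a$.
  Within $A$ the single point $p_{\str a}$ is a certificate for $\tau_{\str a}$.
  Suppose that a machine computes $F$ in polynomial time.
  For $l(j):=j+2n+2$, run it on the rounded name of the zero function for as long as its time bound allows.
  For large $n$ it misses two intervals $J_{\str a}$ with $|\str a|=n$ and different last bits.
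  It cannot tell the rounded names of these two tents apart, which is a contradiction.
\end{example}

\subsection{Failure of the extension theorem}

Let $F$ be a polynomial-time computable functional on a closed set $A\subseteq C(I)$.
The Tietze theorem provides a continuous total extension of $F$.
Kawamura and Steinberg provide a polynomial-time total extension of its realizer \cite{KS17}.
It is natural to expect that both can be had at once.
However, outside of $A$ the extended realizer may give different results on different names of the same function.

Consider a walk down a binary tree of depth $m$ that is steered by real numbers.
A machine cannot compare a real number to a threshold exactly, so there has to be a range in which both directions are allowed.
This does no harm if all leaves that can be reached carry the same bit.
To extend the functional, one would like to interpolate between the two subtrees in that range.
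But when all nodes are undecided, the interpolation depends on all $2^m$ leaves.
The next theorem shows that no other extension avoids exponential cost.

The proof uses the Poincar\'e--Miranda theorem \cite{Kul97}:
A continuous map $h\colon I^r\to\RR^r$ has a zero if each component $h_i$ is non-positive where $x_i=0$ and non-negative where $x_i=1$.

\begin{theorem}[no polynomial-time Tietze theorem]\label{tietze}
  There is a closed set $A\subseteq C(I)$ and a polynomial-time computable $F\colon A\to\RR$ such that no extension of $F$ to $C(I)$ is polynomial-time computable relative to any oracle.
\end{theorem}
\begin{proof}
  For $m\ge1$ regard the strings $w$ with $|w|\le m$ as the nodes of a binary tree.
  Let $p_{m,w}$ and $\tau_{m,w}$ be the point and the tent that belong to the string $w\sdone\sdzero^{m-|w|}$.
  Different pairs $(m,w)$ give different strings.
  Call a leaf $\lambda\in\Sigma^m$ \demph{reachable} for $f$ if for each proper prefix $w$ of $\lambda$
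  \[ f(p_{m,w})<1\text{ if $\lambda$ extends }w\sdzero,\qquad f(p_{m,w})>0\text{ if $\lambda$ extends }w\sdone. \]
  This is an open condition on $f$, and some leaf is always reachable.
  Let $A_m^0$ be the set of $f$ with $f(p_{m,\lambda})\le0$ for all reachable leaves $\lambda$.
  Let $A^1_m$ be the set of $f$ with $f(p_{m,\lambda})\ge1$ for all of them.
  These two sets are closed and disjoint.
  Define
  \[ A:=\bigcap_{m\ge1}(A_m^0\cup A_m^1)\quad\text{and}\quad F(f):=\sum_{m\,:\,f\in A^1_m}2^{-m}. \]

  To compute $F(f)$ up to $2^{-n}$, walk down the trees of depth $m\le n$.
  At a node $w$ approximate $f(p_{m,w})$ up to $1/4$.
  Continue with $w\sdzero$ if the approximation is smaller than $1/2$, and with $w\sdone$ otherwise.
  The walk ends in a reachable leaf, where one more query decides between $A_m^0$ and $A_m^1$.
  So $F$ is polynomial-time computable.

  Suppose that a total extension $E$ of $F$ belongs to $\PO$.
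  By Lemma~\ref{easy1} it is polynomially continuous with some bound $P$.
  Fix $m$.
  Let $X$ be the cube of all vectors $x$ that assign a number from $I$ to each inner node.
  For $x\in X$ and a set $S$ of leaves define
  \[ f_{x,S}:=\sum_{|w|<m}x_w\tau_{m,w}+\sum_{\lambda\in S}\tau_{m,\lambda}. \]
  These functions belong to $K_l$ for $l(j):=j+2m+4$, and to $A^0_{m'}$ for all $m'\neq m$.
  The set $R(x)$ of reachable leaves depends only on $x$, and
  \[ E(f_{x,\emptyset})=0\quad\text{and}\quad E(f_{x,R(x)})=2^{-m}. \]

  Set $k:=P(l,m+2)$, which is a polynomial in $m$.
  For each $x$ fix certificates $Z_0(x)$ for $f_{x,\emptyset}$ and $Z_1(x)$ for $f_{x,R(x)}$ at precision $2^{-m-2}$.
  Let $Y_0(x)$ be the set of leaves whose tent does not vanish on $Z_0(x)$.
  Let $Y_1(x)$ be the set of leaves \emph{from $R(x)$} whose tent does not vanish on $Z_1(x)$.
  At every point at most one tent is positive, so both sets have at most $k$ elements.
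  The set
  \[ U_x:=\{x'\in X : |x'-x|<2^{-k}\text{ and }R(x')\supseteq R(x)\} \]
  is an open neighborhood of $x$.
  We claim that
  \begin{equation}\label{meet}
    x'\in U_x\quad\Rightarrow\quad Y_0(x')\cap Y_1(x)\ne\emptyset.
  \end{equation}
  Otherwise consider $g:=f_{x',S}$ for $S:=R(x)\setminus Y_0(x')$.
  It agrees with $f_{x',\emptyset}$ on $Z_0(x')$, so $|E(g)|\le2^{-m-2}$.
  The leaves from $R(x)\setminus S$ are not in $Y_1(x)$, so their tents vanish on $Z_1(x)$.
  Thus $g$ is within $2^{-k}$ of $f_{x,R(x)}$ on $Z_1(x)$, and $|E(g)-2^{-m}|\le2^{-m-2}$.
  This contradiction proves \eqref{meet}.
  In particular, no $Y_1(x)$ is empty.

  Cover $X$ by finitely many sets $U_{x_i}$ and take a subordinate partition of unity $(\pi_i)$.
  Let $\nu_i$ be the uniform distribution on $Y_1(x_i)$, and define a probability distribution on the leaves by
  \[ \mu_x:=\sum_i\pi_i(x)\,\nu_i. \]
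  It depends continuously on $x$.
  It is concentrated on $R(x)$, since $\pi_i(x)>0$ implies $Y_1(x_i)\subseteq R(x_i)\subseteq R(x)$.

  For an inner node $w$ let $h_w(x)$ be the $\mu_x$-mass of the leaves that extend $w\sdone$ minus that of the leaves that extend $w\sdzero$.
  If $x_w=0$, no leaf of the first kind is reachable, so $h_w(x)\le0$.
  If $x_w=1$, no leaf of the second kind is reachable, so $h_w(x)\ge0$.
  By the Poincar\'e--Miranda theorem all $h_w$ vanish at some point $x^*$.
  There the mass splits evenly at each node, which means that $\mu_{x^*}$ is uniform.

  By \eqref{meet} the set $Y_0(x^*)$ meets $Y_1(x_i)$ whenever $\pi_i(x^*)>0$.
  Therefore
  \[ \frac1k\le\mu_{x^*}(Y_0(x^*))\le k\,2^{-m}. \]
  So $k^2\ge2^m$, which is false for large $m$.
\end{proof}

By Theorem~\ref{main}, no extension of this functional belongs to $\PQ$ either.
Moreover, there is no polynomial-time retraction of $C(I)$ onto $A$, as composing $F$ with it would give an extension.

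\section{Conclusion}

For total operators on $C([0,1]^d)$, polynomial time relative to an oracle is a continuity property, just as it is for real functions.
The only obstructions are large outputs, a bad modulus and many disjoint perturbations.
The first two are familiar from real functions, and the third is what the usual adversary argument detects.
If none of them is present, only a discrete problem about sparse polygons and a search in $\NP$ remain.

The results also separate two things that the framework of Kawamura and Cook seemed to treat alike.
Whether a realizer is partial or total makes no difference there.
Whether an operator is partial or total does: Partial operators obey neither the characterization nor an extension theorem.

One question is left open.
Proposition~\ref{tents} reduces (S2) to single tents only for convex and monotone operators.
For Boolean functions, single coordinates suffice in general by Huang's theorem \cite{Hua19}.
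A version of that theorem for real-valued functions, with errors that grow only by a factor polynomial in the number of variables, would remove the restriction.
This paper does not provide one.

\end{document}
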